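\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\begin{document}

\title[Bipartite graphs with $4n-17$ edges]{Bipartite graphs with $4n-17$ edges and no small part are intrinsically knotted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huck, Appel, Manrique, and Mattman conjectured that a bipartite graph with $n$ vertices, at least five in each part, and at least $4n-17$ edges is intrinsically knotted.
This was known when one part has five or six vertices, and when both parts have seven.
We prove the conjecture in full. The proof also settles the case $\mu\leq 5$ of a conjecture of McCarty and Thomas on the Colin de Verdi\`ere invariant.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

All graphs in this article are finite and simple.
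A graph is {\em intrinsically knotted\/} if, however it is embedded in $R^3$, one of its cycles is a nontrivial knot.
The first example, $K_7$, is due to Conway and Gordon~\cite{CG}, and a graph with an intrinsically knotted minor is again intrinsically knotted.

A $Y\nabla$ {\em move\/} deletes a vertex of degree $3$ and makes its neighbors pairwise adjacent.
A $\nabla Y$ {\em move\/} replaces the edges of a triangle by a new vertex joined to its three corners, and it preserves intrinsic knotting~\cite{MRS}.
We call $K_7$ and its thirteen descendants under $\nabla Y$ moves the {\em KS graphs\/}, after Kohara and Suzuki~\cite{KS}.
Lee, Kim, Lee, and Oh~\cite{LKLO}, and independently Barsotti and Mattman~\cite{BM}, showed that there is no other intrinsically knotted graph with $21$ edges.

Here we ask how many edges force a knot.
By a theorem of Mader~\cite{Ma}, $5n-14$ edges suffice for a graph with $n\geq 7$ vertices; see \cite{CMOPRW}.
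Thomas and Yoo~\cite{TY} lowered this to $5n-24$ for triangle-free graphs with $n\geq 9$.
A bipartite graph with a part of size at most four is never intrinsically knotted~\cite{BBFFHL}.
For all other bipartite graphs, Huck, Appel, Manrique, and Mattman~\cite{HAMM} conjectured in 2008 that $4n-17$ edges suffice.
Building on the known case of a part of size five, they proved this when a part has size six and when both parts have size seven.
For larger parts they obtained bounds $4n+c$ in which $c$ grows with the size of a part.
Our main theorem proves their conjecture.

\begin{theorem}\label{thm:main1}
Every bipartite graph with $n$ vertices, at least five in each part, and at least $4n-17$ edges has a KS graph as a minor.
In particular, it is intrinsically knotted.
\end{theorem}

The bound is best possible for every $n\geq 10$.
Take $K_{4,n-5}$ and join a new vertex to two vertices of the larger part.
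This graph has $4n-18$ edges and parts of sizes $5$ and $n-5$.
It becomes planar when two vertices of the original part of size four are deleted, and such a graph is not intrinsically knotted~\cite{BBFFHL,OT}.

Let $\mu$ denote the Colin de Verdi\`ere invariant.
It is minor monotone and equals $6$ on every KS graph; see \cite{HLS}.
McCarty and Thomas~\cite{MT} conjectured that, for $p\geq 3$, a bipartite graph with $n\geq 2p-3$ vertices and $\mu\leq p$ has at most $(p-1)n-(p-1)^2$ edges.
The case $p=3$ is Euler's bound, and they proved the case $p=4$.
Since $k(n-k)\leq 4n-16$ for $k\leq 4$ and $n\geq 7$, Theorem~\ref{thm:main1} gives the case $p=5$.

\begin{theorem}\label{thm:main2}
Let $G$ be a bipartite graph with $n\geq 7$ vertices that has a knotless embedding or satisfies $\mu(G)\leq 5$.
Then $G$ has at most $4n-16$ edges, and at most $4n-18$ if each part has at least five vertices.
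\end{theorem}

The method of \cite{LKLO} is to delete two well chosen vertices, contract what has become redundant, and decide from a count of the surviving edges that the remainder is planar.
In the main case we also delete two vertices, here with five common neighbors, and edge counts force the remainder to have a $K_5$ minor attached to both.
The overall scheme, with a minimal counterexample, a separation inequality, and a lower bound on common neighbors, follows the proof of McCarty and Thomas~\cite{MT} for linkless embeddings.
Lemmas~\ref{lem:sep}, \ref{lem:k44}, and \ref{lem:trace} are analogues of lemmas of theirs.
The additional tools are a matching argument (Lemma~\ref{lem:realize}) and the path systems of Section~\ref{sec:deg5}.

\section{Terminology} \label{sec:term}

We say that a graph {\em reduces\/} if $K_7$ can be obtained from it by taking minors and performing $Y\nabla$ moves, in any order.
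The following observation is standard.

\begin{lemma}\label{lem:KS}
A graph that reduces has a KS graph as a minor.
\end{lemma}

\begin{proof}
Let $G'$ arise from $G$ by a $Y\nabla$ move at $y$, and let a KS graph $H$ be a minor of $G'$.
If the three edges of the new triangle represent three edges of $H$, then a $\nabla Y$ move on $H$ gives a minor of $G$.
Otherwise two edges of the triangle are enough to produce $H$, and these are obtained in $G$ by contracting $y$ into their common end.
Now use induction on the number of steps.
\end{proof}

The vertices of a bipartite graph are colored black and white.
As in \cite{LKLO}, $V(a)$ is the set of neighbors of a vertex $a$.
A two-element set $\{i,j\}$ of white vertices is called a {\em pair\/} and written $ij$.
To {\em realize\/} a pair is to make it an edge.

Suppose that we are given distinct black vertices $b_1,\dots,b_s$, sets $T_k\subseteq V(b_k)$ with $|T_k|\leq 4$, and a set $\mathcal P$ of pairs, each contained in some $T_k$.
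Two pairs of $\mathcal P$ are {\em opposite\/} if they partition some $T_k$.
A pair of $\mathcal P$ is {\em fragile\/} if it lies in $T_k$ for only one $k$ and has an opposite pair.

\begin{lemma}\label{lem:realize}
Suppose that no two fragile pairs are joined by a chain of successively opposite pairs.
Then all pairs of $\mathcal P$ can be realized by deleting edges, contracting edges, and performing $Y\nabla$ moves at $b_1,\dots,b_s$.
\end{lemma}

\begin{proof}
Pairwise intersecting pairs form a star or a triangle.
So $b_k$ can realize any such family in $T_k$, by a contraction or a $Y\nabla$ move.
In particular it can realize all pairs in $T_k$ if $|T_k|\leq 3$.
If $|T_k|=4$, call each of the three partitions of $T_k$ into two pairs a {\em slot\/}.
Then $b_k$ can realize one freely chosen pair from each of its slots.

First serve the pairs that lie in a set of size at most $3$, or in a slot whose other pair is not in $\mathcal P$.
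Each remaining pair lies in at least two unused slots, or in one if it is fragile.
Consider $l$ remaining pairs that are joined to each other by chains.
They have at least $2l-1$ incidences with slots, so they meet at least $l$ slots.
Pairs not joined by a chain share no slot.
By Hall's theorem the remaining pairs can be given distinct slots.
\end{proof}

Define the {\em surplus\/} of a graph $H$ with $v(H)$ vertices and $e(H)$ edges by
\[ \sigma(H)=e(H)-4v(H). \]
Suppose that some bipartite graph with at least five vertices of each color and surplus at least $-17$ does not reduce.
For the rest of the article, $G$ is such a graph with the fewest vertices and, subject to this, the fewest edges.
By Lemma~\ref{lem:KS}, a contradiction will prove Theorem~\ref{thm:main1}.
We have $\sigma(G)=-17$, and
\begin{equation}\label{eq:min}
\sigma(H)\leq -18
\end{equation}
for every bipartite minor $H$ of $G$ that has fewer vertices than $G$ and at least five vertices of each color.
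For a vertex set $X$ of $G$, we write $e(X)$ and $\sigma(X)$ for the size and the surplus of the subgraph induced on $X$.

\begin{lemma}\label{lem:degree}
$G$ has at least six vertices of each color, and every vertex has degree at least $5$.
\end{lemma}

\begin{proof}
By \eqref{eq:min}, a vertex whose color class has at least six elements has degree at least $5$.
Suppose that a class has only five elements.
Then $G$ contains $K_{5,5}$, or is $K_{5,5}$ with two edges removed.
In either case we find vertices $x_1,\dots,x_5$ and $y_1,\dots,y_5$ such that $x_1y_1$ is an edge and $x_iy_j$ is an edge whenever $\max(i,j)\geq 3$.
Contract $x_1y_1$, use $x_2$ to realize the triangle $y_3y_4y_5$, and use $y_2$ to realize $x_3x_4x_5$.
The result is $K_7$.
\end{proof}

\begin{lemma}\label{lem:sep}
If $\sigma(X)\geq -20$, then at most one component of $G-X$ contains an edge.
In particular, $G-X$ is connected or empty if in addition no vertex outside $X$ has five neighbors in $X$.
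\end{lemma}

\begin{proof}
Suppose that components $K_1$ and $K_2$ both contain an edge, and let $N_i$ be the set of vertices of $X$ with a neighbor in $K_i$.
By Lemma~\ref{lem:degree}, $K_i\cup N_i$ has at least five vertices of each color.
If $N_i$ induces $K_{p,q}$ with $0\leq p,q\leq 4$, then $\sigma(N_i)=(4-p)(4-q)-16\geq -16$, and \eqref{eq:min} gives
\[ -17=\sigma(K_i\cup N_i)+\sigma(G-K_i)-\sigma(N_i)\leq -20, \]
which is absurd.
Hence $N_i$ contains two nonadjacent vertices of different colors, or five vertices of one color.
So $K_i$ can be contracted to give a new edge or a new vertex of degree $5$, keeping the graph bipartite and raising the surplus by $1$.

Using $K_2$ in this way, we get $\sigma(K_1\cup X)\leq -19$ from \eqref{eq:min}.
Using $K_1$, we get $\sigma(G-K_1)\leq -19$.
Then $\sigma(G)=\sigma(K_1\cup X)+\sigma(G-K_1)-\sigma(X)\leq -18$, a contradiction.
The last assertion follows from Lemma~\ref{lem:degree}.
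\end{proof}

Let $K_{4,4}^-$ be $K_{4,4}$ with one edge removed.
The {\em cone\/} over a graph is obtained by adding a vertex adjacent to all others.

\begin{lemma}\label{lem:k44}
The cone over $K_{4,4}^-$ reduces, and $G$ has no $K_{4,4}^-$ subgraph.
\end{lemma}

\begin{proof}
Two $Y\nabla$ moves turn $K_{4,4}^-$ into $K_6$, which gives the first assertion.
If $X$ is the vertex set of a $K_{4,4}^-$ in $G$, then $\sigma(X)\geq -17$.
By Lemmas~\ref{lem:degree} and \ref{lem:sep}, $G-X$ is connected and adjacent to every vertex of $X$.
Contracting it produces the cone.
\end{proof}

Let $a$ be a vertex, which by symmetry we take to be black, and write $V(a)=\{1,\dots,\deg(a)\}$.
The {\em trace\/} of another black vertex $b$ is $T(b)=V(a)\cap V(b)$.
Traces are counted once for each $b$, even when they coincide as sets.
For $S\subseteq V(a)$ put
\[ x(S)=\sum_{b\neq a}\max\{|T(b)\cap S|-1,\,0\}. \]
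Let $\widehat G_{a,S}$ be obtained by contracting $S\cup\{a\}$ to one white vertex and deleting the edges from it to other white vertices.
Our {\em count equation\/} is
\[ \sigma(\widehat G_{a,S})=-17+4|S|-\deg(a)-x(S). \]

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item[(i)] Every pair in $V(a)$ lies in at least $9-\deg(a)$ traces.
\item[(ii)] If $\deg(a)=7$, then $x(S)\geq 6$ for every $3$-element set $S\subseteq V(a)$.
\item[(iii)] If two traces contain the same $4$-element set, then every other trace contains at most two of its elements.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) and (ii), $\widehat G_{a,S}$ still has five vertices of each color, so we may compare the count equation with \eqref{eq:min}.
Part (iii) follows from Lemma~\ref{lem:k44}.
\end{proof}

Since $\sigma(G)=-17$, we have
\begin{equation}\label{eq:sum}
\sum_{v}\,(8-\deg(v))=34.
\end{equation}
Thus $G$ has a vertex of degree $5$, $6$, or $7$.
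Section~\ref{sec:deg7} excludes degree $7$ and Section~\ref{sec:deg6} excludes degree $6$.
Section~\ref{sec:deg5} then uses two vertices of degree $5$ to finish the proof.
Note that $G$ reduces as soon as all pairs among six vertices of $V(a)$ can be realized without using $a$.

\section{$\deg(a)=7$} \label{sec:deg7}

Here every pair lies in at least two traces.
Let $m$ be the largest number of elements that two traces have in common.

When $m\geq 4$, choose $b_1,b_2$ such that $J=T(b_1)\cap T(b_2)=\{1,\dots,m\}$, and call the traces of all other vertices {\em ordinary\/}.
Let $F$ be the graph on $J$ whose edges are the pairs that lie in an ordinary trace.
For $i\in J$ and $r\in V(a)\setminus J$, the pair $ir$ lies in at least one ordinary trace.
We call $i$ {\em $r$-single\/} if it lies in exactly one.
We will use three facts.
\begin{itemize}
\item[(a)] An ordinary trace has at most two elements in $J$.
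\item[(b)] Any three vertices of $J$ span an edge of $F$. If they span only one, that edge lies in at least two ordinary traces.
\item[(c)] Any two $r$-single vertices are adjacent in $F$.
\end{itemize}
Fact (a) is Lemma~\ref{lem:trace}(iii).
The others follow from Lemma~\ref{lem:trace}(ii), because $b_1$ and $b_2$ together contribute $4$ to $x(S)$ for a triple $S\subseteq J$, and at most $3$ for $S=\{i,j,r\}$.

\subsection{Case $m\geq 5$}\hspace{1cm}

It is enough to produce a $K_4$, each of whose vertices comes from a set meeting $J$, without using $a$, $b_1$, $b_2$, and one spare vertex of $J$.
A $Y\nabla$ move at the spare vertex then makes $a,b_1,b_2$ a triangle and completes a $K_7$.

Suppose that $m=7$.
By (a) we can realize all of $F$, and by (b) and Ramsey's theorem $F$ has a triangle $\Delta$.
If the other four vertices contain an induced path on three vertices, then by (b) each vertex of $\Delta$ has a neighbor on the path.
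Contracting the path gives the required $K_4$.
Otherwise the four vertices form one clique, or two cliques with no edge between them.
In the latter case, by (b), each vertex of $\Delta$ is adjacent to all of one of the two cliques.
Thus $J$ is covered by two cliques, and $F$ contains $K_4$.

Next suppose that $m\leq 6$ and that $F$ has a triangle $123$, as it must when $m=6$.
The ordinary traces meet $J\cup\{7\}$ in at most three elements.
So we can realize $12$, $13$, $23$, $17$, $27$, $37$, and $47$.
Contracting $7$ into $4$ gives the required $K_4$.

By (b), the only remaining possibility is that $m=5$ and $F$ is a cycle $12345$.
By (c), we may assume that neither $1$ nor $3$ is $7$-single.
Apply Lemma~\ref{lem:realize} to the ordinary traces and
\[ \mathcal P=\{12,\ 23,\ 16,\ 26,\ 36,\ 46,\ 17,\ 37\}. \]
An ordinary trace of size four is $\{i,j,6,7\}$ with $ij$ in $F$, so only $17$, $37$, $26$, and $46$ can have opposite pairs.
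The first two are not fragile, and by (c) at most one of the last two is.
Thus $\mathcal P$ can be realized.
Contracting $7$ into $1$ and $6$ into $4$ gives a $K_4$ on $1,2,3,4$.

\subsection{Case $m\leq 4$ and some trace has at least six elements}\hspace{1cm}

Let $S=\{1,\dots,6\}\subseteq T(b)$.
Every other trace meets $S$ in at most four elements.
By Lemma~\ref{lem:trace}(iii), those that meet $S$ in exactly four elements have pairwise disjoint complements in $S$.

If there are at most two such traces, we may assume that they all contain $6$.
Then each trace other than $T(b)$ meets $\{1,\dots,5\}$ in at most three elements, so we can realize $K_5$ on this set without using $b$.
Contracting $6$ into $b$ makes $b$ adjacent to $a$, and we have $K_7$.

Otherwise there are vertices $c_1,c_2,c_3$ whose traces meet $S$ in $\{3,4,5,6\}$, $\{1,2,5,6\}$, and $\{1,2,3,4\}$, respectively.
The set $X=\{1,2,3,4,5,a,b,c_1,c_2,c_3\}$ spans $20$ edges, so $\sigma(X)=-20$.
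An outside vertex with five neighbors in $X$ would give $m\geq 5$.
Hence $G-X$ is connected by Lemma~\ref{lem:sep}.
It is adjacent to $a$ and $b$ through $6$, and to the other vertices of $X$ by Lemma~\ref{lem:degree}.
Contract the path $3\,c_1\,5$ to a vertex $z$.
Now $\{a,b,c_2,c_3\}$ and $\{1,2,4,z\}$ span $K_{4,4}^-$, and contracting $G-X$ gives its cone.
So $G$ reduces by Lemma~\ref{lem:k44}.

\subsection{Case $m=4$ and every trace has at most five elements}\hspace{1cm}

We may assume that $6\notin T(b_1)$ and $5,6\notin T(b_2)$.
Restrict all traces to $J\cup\{5,6\}$; we will realize every pair in this set.
An ordinary trace now has at most four elements, and if it has four then it is $\{i,j,5,6\}$ with $ij$ in $F$.
Each pair containing $6$ lies in at least two ordinary traces.

First suppose that $5\notin T(b_1)$ or that $F$ is bipartite.
Use the set $J$ for both $b_1$ and $b_2$.
A fragile pair has the form $i5$ with $i$ being $5$-single, and there is none if $5\notin T(b_1)$.
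A chain of opposite pairs from $i5$ to $j5$ gives a walk of even length from $i$ to $j$ in $F$.
When $F$ is bipartite, (c) therefore shows that no chain joins two fragile pairs.
So Lemma~\ref{lem:realize} applies.

Now suppose that $5\in T(b_1)$ and that $F$ has a triangle $123$.
If $i4$ is an edge of $F$ for some $i\leq 3$, or some $i\leq 3$ is not $5$-single, use the set $(J\cup\{5\})\setminus\{i\}$ for $b_1$.
Only $i4$ and $i5$ can be fragile, and not both, so Lemma~\ref{lem:realize} applies.
Otherwise the only edges of $F$ are $12$, $13$, and $23$, and by (b) each lies in two ordinary traces.
Contract $b_1$ into $5$ and $b_2$ into $4$.
Every pair not yet realized lies in two ordinary traces, and Lemma~\ref{lem:realize} applies again.

\subsection{Case $m\leq 3$ and every trace has at most five elements}\hspace{1cm}

If no trace has five elements, Lemma~\ref{lem:realize} realizes all pairs.
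So let $T(b)=S=\{1,\dots,5\}$.
Let $\Gamma$ be the graph on $S$ formed by the pairs that lie in exactly one trace besides $T(b)$.
It is triangle-free by Lemma~\ref{lem:trace}(ii).
For $r=6,7$, let $\Gamma_r$ be the spanning subgraph formed by those edges whose second trace contains $r$ and three elements of $S$.

Suppose that a vertex $i$ has degree at most $1$ in $\Gamma_r$.
Restrict all traces to $S\cup\{r\}$, and use $S\setminus\{i\}$ for $b$.
Every fragile pair is an edge of $\Gamma_r$ at $i$, so Lemma~\ref{lem:realize} realizes $K_6$ on $S\cup\{r\}$.

Hence $\Gamma_6$ and $\Gamma_7$ have minimum degree at least $2$, and each is a $5$-cycle or $K_{2,3}$.
Both of these graphs are maximal triangle-free, so $\Gamma_6=\Gamma_7=\Gamma$.
Thus every edge of $\Gamma$ lies in a trace consisting of $6$, $7$, and three elements of $S$.
Since $m\leq 3$, two such traces share at most one element of $S$, so there are at most two of them.
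Each contains at most two edges of $\Gamma$.
But $\Gamma$ has at least five edges, a contradiction.

\section{$\deg(a)=6$} \label{sec:deg6}

Here every pair lies in at least three traces, and we realize all pairs in $V(a)$.
If at most one trace has more than four elements, discard it and apply Lemma~\ref{lem:realize} to the rest.

Otherwise let $T(b_1)$ and $T(b_2)$ have at least five elements each, and let $J$ be their intersection.
Then $|J|\geq 4$, and every other trace has at most two elements in $J$ by Lemma~\ref{lem:trace}(iii).
If $|J|\geq 5$, the other traces have at most three elements and contain every pair between them, so they realize all pairs.
If $|J|=4$, use the set $J$ for both $b_1$ and $b_2$.
All sets now have at most four elements and every pair lies in at least two of them, so Lemma~\ref{lem:realize} applies.

\section{$\deg(a)=5$} \label{sec:deg5}

We now know that no vertex has degree $6$ or $7$.
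By \eqref{eq:sum} at least twelve vertices have degree $5$, so we may assume that there are six black vertices $a_1,\dots,a_6$ of degree $5$.

\begin{claim}\label{cl:two}
Two of $a_1,\dots,a_6$ have at most three common neighbors.
\end{claim}

\begin{proof}
Suppose not.
By Lemma~\ref{lem:trace}(iii), the traces of $a_2,\dots,a_6$ on $V(a_1)$ are the five different $4$-element subsets.
Any two of these vertices must then share their neighbor outside $V(a_1)$.
So there is a set $S=\{s_1,\dots,s_6\}$ with $V(a_k)=S\setminus\{s_k\}$.

The set $X=S\cup\{a_1,\dots,a_6\}$ has surplus $-18$.
By Lemma~\ref{lem:trace}(iii), no outside vertex has five neighbors in $X$.
By Lemma~\ref{lem:trace}(i), any two vertices of $S$ have at least five common neighbors, and only four of them lie in $X$.
Hence $G-X$ is adjacent to all of $S$, and it is connected by Lemma~\ref{lem:sep}.
Contracting $G-X$, and each $a_k$ into $s_{k+1}$ with indices modulo $6$, gives $K_7$.
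\end{proof}

Let $a$ be one of the two vertices in Claim~\ref{cl:two}, and put $R=V(a)=\{1,\dots,5\}$.
The other vertex has two neighbors $h,h'\notin R$.
By Lemma~\ref{lem:trace}(i), the set $C=V(h)\cap V(h')$ has at least five elements, and every pair in $R$ lies in at least four traces.
We delete $h$ and $h'$ and look for a $K_5$ minor attached to $C$.
Put $G^\circ=G-\{a,h,h'\}$.

A {\em reservation\/} is a set of black vertices $t$ of $G^\circ$, each labeled with a pair $p(t)\subseteq T(t)\cap\{1,2,3,4\}$.
We require the labels to be distinct, except that one label may occur twice.
A reservation is {\em complete\/} if each of the six possible labels occurs exactly once.

Given a reservation, form a digraph from $G^\circ$ as follows.
Direct each edge both ways, delete all arcs leaving $R$, and delete all arcs leaving a reserved vertex $t$ except the two that go to $p(t)$.
Let $k$ be the largest number of disjoint directed paths from $C$ to $R$.

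\begin{claim}\label{cl:five}
For a complete reservation, $k\leq 4$.
\end{claim}

\begin{proof}
Suppose that there are five disjoint paths.
The path ending at $5$ contains no reserved vertex.
Use a $Y\nabla$ move at its first vertex to make $h$, $h'$, and its second vertex pairwise adjacent.
Then contract each path into its end.
The reserved vertex with label $ij$ lies on no path or on the path ending at $i$ or $j$, so it realizes $ij$.
Contracting $a$ into $5$ completes a $K_7$ on $R\cup\{h,h'\}$.
\end{proof}

For a vertex set $Z$ of $G^\circ-C$, let $\partial Z$ be the set of vertices outside $Z$ that belong to $R$ or send an arc into $Z$.
By Menger's theorem, $k$ is the minimum of $|\partial Z|$.
The function $|\partial Z|$ is submodular, so the sets attaining the minimum are closed under intersection.
From now on $Z$ is the smallest such set and $Y=\partial Z$.

We study reservations with the following property:
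\begin{itemize}
\item[$(*)$] either $k\leq 3$, or the reservation is complete and $\{1,2,3,4\}\not\subseteq Y$.
\end{itemize}
Then $|Y|\leq 4$, so $Z$ meets $R$.
By minimality, each vertex of $Z$ is joined to $R\cap Z$ by a path in $Z$.
Hence $Z\cup\{a\}$ is connected in $G$, and it is adjacent to every vertex of $Y$.

Let $q$ be the number of black vertices in $Y$.
Let $U$ be the set of reserved vertices outside $Z\cup Y$, and let $U'$ consist of those having a neighbor in $Z$.
All neighbors of $Z$ in $G$ lie in $Z\cup Y\cup U'\cup\{a,h,h'\}$.
Each $t\in U$ has $p(t)\subseteq Y$, and with $(*)$ this gives $|U|+q\leq 4$.
So there is a vertex $c\in C$ outside $Y\cup U$, and $c$ is not reserved.
We introduce the following notation.
\begin{itemize}
\item $K$ is the component of $G-(Z\cup Y\cup U'\cup\{a\})$ containing $c$, $h$, and $h'$.
\item $W$ is the set of vertices of $U'$ with a neighbor in $K$.
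\item $H$ is the subgraph induced on $K\cup Y\cup W$.
\item $d(t)$ is the number of neighbors of $t$ in $Y$, and $f=\sum_{t\in W}(3-d(t))$.
\end{itemize}
Each term of $f$ is at most $1$.
The graph $H$ contains $C$ and $V(c)$, so it has at least five vertices of each color.

\begin{claim}\label{cl:count}
If $(*)$ holds, then $\sigma(H)\geq -3-4k+q+e(Y)-f$.
\end{claim}

\begin{proof}
Let $\varepsilon$ be the number of edges between $\{h,h'\}$ and $Z$.
Every other edge leaving $K$ ends in $Y\cup W$, so
\[ -17=\sigma(H)+\sigma(G-K)-\sigma(Y\cup W)+\varepsilon. \]

Take $k$ disjoint directed paths from $C$ to $R$; each contains exactly one vertex of $Y$.
If this vertex is black, the part of the path before it avoids $Z$ and contains no reserved vertex, so it lies in $K$.
If that part is empty, the vertex is adjacent to $h$.
Thus every black vertex of $Y$ has a neighbor in $K$.

Contract $K$ to a white vertex and delete its edges to white vertices.
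Since $Z\cap C=\emptyset$, the new vertex has degree $\varepsilon+|W|+q$.
The resulting graph contains $R$ and all neighbors of a vertex of $R\cap Z$, so \eqref{eq:min} gives
\[ \sigma(G-K)+\varepsilon+|W|+q-4\leq -18. \]
Finally, $\sigma(Y\cup W)=e(Y)-4k-f-|W|$.
The three relations combine to give the claim.
\end{proof}

We will contradict \eqref{eq:min} by using $Z\cup\{a\}$ to raise the surplus of $H$.
After each contraction, edges between vertices of the same color are deleted.

\begin{claim}\label{cl:four}
For every reservation, $k\geq 4$.
\end{claim}

\begin{proof}
If $k\leq 3$, then $\sigma(H)\geq -15-f$ by Claim~\ref{cl:count}, so $f\geq 3$ by \eqref{eq:min}.
This forces $Y$ to consist of three vertices of $R$, and $f\leq|W|\leq 4$.
If $f=3$, contract $Z\cup\{a\}$ into some $t\in W$ with $d(t)=2$, which adds an edge to $H$.
If $f=4$, then $d(t)=2$ for all $t\in W$, and two vertices of $W$ have the same label.
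Contracting $Z\cup\{a\}$ into the vertex of $Y$ outside that label adds two edges.
In both cases the surplus becomes at least $-17$, contrary to \eqref{eq:min}.
\end{proof}

We now choose the numbering of $R$ and the reservation.
By Claim~\ref{cl:four} for the empty reservation, $G^\circ$ has a path from $C$ to $R$.
Take a shortest such path $P$, and number $R$ so that $P$ ends at $5$.
Let $w$ be the vertex before $5$ on $P$.
No earlier vertex of $P$ has a neighbor in $R$.

There is a complete reservation avoiding $w$.
Indeed, if two traces contain $\{1,2,3,4\}$, then by Lemma~\ref{lem:trace}(iii) each of the six labels lies in two further traces that contain no other label.
Otherwise all traces but at most one contain at most three labels.
Any $l$ labels have at least $4l$ incidences with traces, so they meet at least $l+1$ traces, and Hall's theorem applies.

For this reservation $k=4$ and $P$ is a directed path.
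So $Y$ meets $P$, and hence $Y\neq\{1,2,3,4\}$.
Among all complete reservations for which $Z$ meets $\{1,2,3,4\}$, we fix one with $Z$ as large as possible.
It satisfies $(*)$ and $|U|\leq 3$, and Claim~\ref{cl:count} reads
\begin{equation}\label{eq:H}
\sigma(H)\geq -19+q+e(Y)-f.
\end{equation}

\begin{claim}\label{cl:swap}
Let $t\in U'$. Every vertex of $G^\circ-(Z\cup Y)$ adjacent to both vertices of $p(t)$ belongs to $U$.
\end{claim}

\begin{proof}
Suppose that $t'$ is such a vertex and is not reserved.
Let $\partial'$ and $Z'$ belong to the complete reservation in which $t'$ replaces $t$.
Let $\partial''$ belong to the reservation containing both $t$ and $t'$, with the same label.

The last digraph has the fewest arcs, so $|\partial''Z|\leq 4$ and $|\partial''Z'|\leq 4$.
By Claim~\ref{cl:four} and submodularity, $|\partial''(Z\cap Z')|=4$.
Since $t'$ sends no arc into $Z$, the operators $\partial$ and $\partial''$ agree on subsets of $Z$.
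The minimality of $Z$ now gives $Z\subseteq Z'$.
But $\partial'Z=Y\cup\{t\}$ has five elements, so $Z'\neq Z$.
This contradicts the choice of the reservation.
\end{proof}

In particular, $c$ is not adjacent to both vertices of $p(t)$ for any $t\in W$.
So $c$ keeps at least five neighbors under the identifications made below, and \eqref{eq:min} applies to the resulting graphs.

\subsection{Case $q\geq 1$}\hspace{1cm}

Let $y$ be a black vertex of $Y$.
If $f\leq 2$, contract $Z\cup\{a\}$ into $y$.
Then $Y$ spans at least $4-q$ edges, and by \eqref{eq:H} the surplus of $H$ rises to at least $-15-f\geq -17$.

If $f=3$, then $Y$ consists of $y$ and three vertices of $R$.
Moreover $U=W$ has three elements, each with $d(t)=2$.
Identify the three vertices of $R\cap Y$ by contracting through $a$.
By Claim~\ref{cl:swap}, this removes two vertices and at most $3+e(Y)$ edges from $H$.
By \eqref{eq:H} the new surplus is at least $-21+8-3=-16$.
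Both outcomes contradict \eqref{eq:min}.

\subsection{Case $q=0$ and $W=\emptyset$}\hspace{1cm}

Here $\sigma(H)\geq -19$.
Suppose that $h$ and $h'$ both have a neighbor in $Z$.
Contracting $Z\cup\{a\}$ to a black vertex adds to $H$ a vertex adjacent to the six vertices of $Y\cup\{h,h'\}$.
The surplus becomes at least $-17$, contrary to \eqref{eq:min}.

So we may assume that $h'$ has no neighbor in $Z$.
The set $X=Y\cup\{h\}$ has surplus $-20$.
The component of $G-X$ containing the edge $h'c$ lies in $K$, and another component contains $Z\cup\{a\}$.
This contradicts Lemma~\ref{lem:sep}.

\subsection{Case $q=0$ and $W\neq\emptyset$}\hspace{1cm}

A vertex of $R\cap Z$ and any other vertex of $R$ have at least four common neighbors besides $a$.
These lie in $Z\cup U$, so at least one lies in $Z$.
It follows that $Z$ itself is connected and adjacent to every vertex of $Y$.

Take $t\in W$ with $p(t)=ij$.
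Identify $i$ and $j$ by contracting through $a$, and then contract $Z$ into $t$.
The identification removes one vertex from $H$, which adds $4$ to the surplus.
It also removes one edge for each common neighbor of $i$ and $j$ in $H$, and by Claim~\ref{cl:swap} all of these lie in $U$.
We account for the vertices of $U$ one at a time.

The vertex $t$ contributes $3-d(t)$ to $f$ and loses one edge.
It then gains $4-d(t)$ edges, since it becomes adjacent to all three remaining vertices of $Y$.
So its net cost is zero.
Each other vertex $s\in U$ costs at most $1$.
Indeed, if $s$ contributes $1$ to $f$, then its neighbors in $Y$ are exactly $p(s)\neq ij$, and it loses no edge.
Otherwise it contributes at most $0$ to $f$ and loses at most one edge.

Since $|U|\leq 3$, inequality \eqref{eq:H} shows that the resulting graph has surplus at least $-19+4-2=-17$.
This contradicts \eqref{eq:min} and completes the proof of Theorem~\ref{thm:main1}.

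\end{document}
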